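\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\U}{\mathtt{U}}

\begin{document}

\title{Interactive Transfer of Energy and Information\\ by Interval Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When two nodes power their transmissions with the energy that they receive from each other, every symbol affects what either node may send next. Popovski, Fouladgar and Simeone obtained an achievable rate region for a binary two-way model of this situation by multiplexing random codebooks, one for each node and energy level.

This paper gives a shorter proof of their result. Each node places its messages on an equally spaced grid in the unit interval, and uses its symbols to narrow down an interval around the chosen point. Decoding succeeds once the interval is shorter than the grid spacing. The only random quantities in the construction are the two grid offsets, and the only result invoked is the ergodic theorem for finite Markov chains. The same viewpoint recovers the known outer bound, and shows that the inner bound, with time sharing, is the capacity region.

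\textit{Index Terms---} Two-way channel, energy transfer, arithmetic coding, capacity region.
\end{abstract}

\section{Introduction}

In systems such as passive RFID, a received signal is both a message and a supply of energy. A node that transmits therefore also decides how much its partner will be able to say later. A basic model of this effect was introduced in \cite{PS,PFS}. Two nodes share a fixed number $\U$ of energy units, and sending a ``1'' hands one unit to the other node, while sending a ``0'' is free.

The main result of \cite{PFS} is that the nodes can communicate at the entropy rates of any pair of independent inputs whose biases depend on the current energy allocation. The obstacle to proving it is that the allocation is driven by both messages. Neither node can know in advance which bias it will need at a given time.

\subsection{State of the Art}

The proof in \cite[App.~A]{PFS} splits each message into $\U$ parts and draws a random codebook for each part. Pointers interleave the codewords, and random padding keeps the energy state Markov after a codeword runs out. The ergodic theorem then shows that every codeword is completed, and the packing lemma shows that it can be identified. The same method was applied to a relay channel in \cite{Bafghi}; see \cite{review} for a survey of the area. A general-purpose alternative is random coding with Shannon's threshold bound \cite{Shannon57}. It avoids rate splitting, but still needs an exponentially large random codebook and a union bound over competing messages. An outer bound that allows correlated inputs is also given in \cite{PFS}, and it leaves a gap to the inner bound.

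The ideas used below have a long history. Schalkwijk \cite{Schalkwijk} coded for a two-way channel by repeatedly dividing a unit square of message points. Cutting an interval in prescribed proportions is the principle of arithmetic coding. It was used to encode for constrained channels by Martin, Langdon and Todd \cite{MLT}, and to simulate random processes by Han and Hoshi \cite{HH}. Random shifts simplify the analysis of message-point feedback schemes in \cite{LE,SF}, and a randomly shifted grid is combined with an arithmetic code, for sampling, in \cite{Vilnis}.

\subsection{Contributions}

We combine these ideas into a short proof of the inner bound \cite[Prop.~1]{PFS}, for every $\U$, every admissible choice of biases and every initial state. The code is explicit apart from two real numbers. It needs no rate splitting, pointers or padding, and its analysis needs no typical sets, packing lemma or union bound over messages. The whole proof is in Appendix~\ref{app:inner} and does not depend on the later results.

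The model is given in Sec.~\ref{sec:model} and the inner bound in Sec.~\ref{sec:inner}. In Sec.~\ref{sec:outer} we recover the outer bound \cite[Prop.~2]{PFS} and show that the inner bound is tight up to time sharing, which to our knowledge has not been observed before. Sec.~\ref{sec:noisy} is a supplement on the noisy model.

\emph{Notation}: We write $[a,b]$ for a range of integers, $[0,1)$ for the real unit interval, and $|I|$ for the length of an interval $I$. Logarithms are binary, $H(p)$ is the entropy of a $\mathrm{Bern}(p)$ variable, and $X_j^k=(X_{j,1},\ldots,X_{j,k})$.

\section{System Model}\label{sec:model}

The state $S_k\in[0,\U]$ is the number of units held by Node 1 before channel use $k$, and Node 2 holds the other $\U-S_k$. The initial state $S_1$ is fixed and known. In use $k$, Node $j$ sends $X_{j,k}\in\{0,1\}$, which the other node receives without error. A node with no energy must send ``0'', and
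\begin{equation}
S_{k+1}=S_k-X_{1,k}+X_{2,k}.
\end{equation}
Both nodes know the \emph{transcript} $T_k=(X_1^{k-1},X_2^{k-1})$, and hence the state.

In a code of length $n$, the messages $M_1,M_2$ are independent, and $M_j$ is uniform on $[0,K_j-1]$ with $K_j=\lceil 2^{nR_j}\rceil$. The symbol $X_{j,k}$ is a function of $(M_j,T_k)$ that respects the energy constraint. At the end, Node $j$ estimates the other message from $(M_j,T_{n+1})$. A pair $(R_1,R_2)$ of nonnegative rates is achievable if there are codes whose error probability, averaged over the messages, tends to zero as $n\to\infty$ (see Remark~\ref{rem:zero}). The capacity region $\mathcal C(\U)$ is the closure of the set of achievable pairs.

\section{Inner and Outer Bounds}

\subsection{Inner Bound}\label{sec:inner}

\subsubsection{One Energy Unit}
For $\U=1$, an optimal strategy in \cite{PFS} lets the node that has the unit send its information bits until a ``1'' passes the unit on. Read these bits as the binary digits of a point $\theta_j\in[0,1)$. Each symbol sent by the holder of the unit then halves an interval known to contain its point.

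\subsubsection{Any Number of Energy Units}
In general, it suffices to cut the interval unevenly, in a proportion that depends on the state. A \emph{policy} $p$ consists of numbers $p_{j|u}$, for $j=1,2$ and $u\in[0,\U]$, such that $p_{1|0}=p_{2|\U}=0$ and all the others lie strictly between $0$ and $1$. Define
\begin{equation}\label{eq:phi}
q_j(1|u)=p_{j|u},\qquad q_j(0|u)=1-p_{j|u},\qquad
\phi_{x_1,x_2|u}=q_1(x_1|u)\,q_2(x_2|u).
\end{equation}
If the inputs in state $u$ are drawn from $\phi_{\cdot,\cdot|u}$, the state moves up with probability $\phi_{0,1|u}$ and down with probability $\phi_{1,0|u}$. This birth--death chain is irreducible. Its stationary distribution is the unique probability vector $\pi$ that solves the fixed-point equations, which for such a chain are equivalent to
\begin{equation}\label{eq:balance}
\pi_u\,\phi_{0,1|u}=\pi_{u+1}\,\phi_{1,0|u+1},\qquad u\in[0,\U-1].
\end{equation}

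\begin{prop}[{\cite[Prop.~1]{PFS}}]\label{prop:inner}
For every policy $p$, the region $\mathcal C(\U)$ contains all rate pairs such that
\begin{equation}\label{eq:rates}
R_j\le\rho_j(p):=\sum_{u=0}^{\U}\pi_u H(p_{j|u}),\qquad j=1,2.
\end{equation}
\end{prop}

\noindent We index both biases by the state, so our $p_{2|u}$ is the $p_{2|\U-u}$ of \cite[App.~A]{PFS}. The index ranges and subscripts in \eqref{eq:balance} and \eqref{eq:rates} follow the chain analyzed there.

The idea of the proof is that every transcript corresponds to a rectangle in the unit square. The area of the rectangle is the probability of the transcript under \eqref{eq:phi}, and its sides are typically about $2^{-n\rho_1}$ and $2^{-n\rho_2}$. Such a rectangle holds at most one point of any coarser grid. Only the final side lengths matter, so no part of a message has to be assigned to a particular state. Appendix~\ref{app:inner} gives the complete proof.

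\begin{rem}\label{rem:zero}
The achievability proofs in \cite{PS,PFS} bound the average error probability, as ours does, although the definition in \cite{PS} and the converse in \cite{PFS} refer to exact decoding. Proposition~\ref{prop:inner} is false for exact decoding. For $\U=2$, taking all the free biases equal to $1/2$ gives $\pi=(\frac14,\frac12,\frac14)$ and $\rho_1+\rho_2=1.5$, whereas Appendix~\ref{app:zero} shows that the zero-error sum-rate is below $1.39$.
\end{rem}

\subsection{Outer Bounds}\label{sec:outer}

We first state the known outer bound.

\begin{prop}[{\cite[Prop.~2]{PFS}}]\label{prop:outer}
If $(R_1,R_2)\in\mathcal C(\U)$, there is a distribution $\pi_u\phi_{x_1,x_2|u}$ of a triple $(S,X_1,X_2)$, with $\phi$ not necessarily of product form, that satisfies \eqref{eq:balance}, has $\phi_{1,x_2|0}=\phi_{x_1,1|\U}=0$ for all $x_1,x_2$, and obeys
\begin{equation}\label{eq:outer}
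R_1\le H(X_1|X_2,S),\quad R_2\le H(X_2|X_1,S),\quad R_1+R_2\le H(X_1,X_2|S).
\end{equation}
\end{prop}

\noindent The correlation permitted here is of no use to an actual code. For any code, the message pairs that produce a given transcript form a product set, so the inputs are independent given the past. This is the rectangle property of communication complexity \cite{KN}, and it is related to the dependence balance bounds of \cite{HW}. It leads to a matching converse.

\begin{prop}\label{prop:capacity}
The region $\mathcal C(\U)$ is the closed convex hull of the union of the regions \eqref{eq:rates} over all policies. In particular, the sum-capacity is $\sup_p\,[\rho_1(p)+\rho_2(p)]$.
\end{prop}

\noindent Thus the optimized achievable sum-rate studied numerically in \cite{PFS} is the sum-capacity for every $\U$. Both propositions are proved in Appendix~\ref{app:outer}.

\section{Stochastic Replenishments and Losses}\label{sec:noisy}

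In the generalized model of \cite{PFS}, the state $S_k=(U_{1,k},U_{2,k})$ lists the contents of two batteries of sizes $B_1$ and $B_2$, and both nodes observe it. The symbol of Node $j$ passes through a binary memoryless channel $W_j$, with output $Y_{3-j,k}$ at the other node. The energy $H_{j,k}\in\{0,1\}$ harvested by Node $j$ is obtained from $Y_{j,k}$ through a further binary memoryless channel. The four channels are independent, and
\[
U_{j,k+1}=\min\{B_j,\;U_{j,k}-X_{j,k}+H_{j,k}\}.
\]
Encoders and decoders use the local message, the received symbols and the states. Choose any probabilities $p_{j|s}$ that vanish when battery $j$ is empty. Independent $\mathrm{Bern}(p_{j|s})$ inputs make the state a Markov chain. Let $I_j(s)$ be the mutual information across $W_j$ with a $\mathrm{Bern}(p_{j|s})$ input.

\begin{prop}[{cf.\ \cite[Prop.~4]{PFS}}]\label{prop:noisy}
Suppose that exactly one closed class of this chain is accessible from the initial state, and let $\pi$ be its stationary distribution. Then the capacity region contains all pairs with $R_j\le\sum_s\pi_sI_j(s)$, $j=1,2$.
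\end{prop}

\noindent Here the nodes share no transcript, so intervals cannot be tracked. Multiplexing can still be avoided by means of Shannon's threshold argument \cite{Shannon57}, as shown in Appendix~\ref{app:noisy}.

\begin{rem}
The statement in \cite{PFS} assumes instead that the state distribution converges. The argument sketched there takes the limit to be the fraction of time spent in each state, which requires a single accessible closed class. We do not need convergence, and we make no claim when several closed classes are accessible.
\end{rem}

\section{Conclusions}

Two shifted grids and a rule for cutting intervals achieve the rates of \cite{PFS} on the noiseless two-way channel with energy exchange. Since every code divides the message pairs into rectangles in a similar way, these rates with time sharing are optimal. The converse relies on a common transcript, and does not settle the capacity of the noisy model.

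\appendices

\section{Proof of Proposition \ref{prop:inner}}\label{app:inner}

We use the ergodic theorem \cite[Theorem 1.10.2]{Norris}: if $(Z_k)$ is an irreducible Markov chain on a finite set, with stationary distribution $\mu$ and any initial distribution, then $\frac1n\sum_{k=1}^nf(Z_k)\to\sum_z\mu(z)f(z)$ almost surely for every real function $f$. Since $\mathcal C(\U)$ is closed and $\rho_j>0$, we may assume $R_j<\rho_j$ for $j=1,2$.

\subsubsection{Code construction}
Fix offsets $d_1,d_2\in[0,1)$. Node $j$ represents its message by the point
\[
\theta_j=(M_j+d_j)/K_j\in[0,1).
\]

\subsubsection{Encoding}
Both nodes keep two half-open intervals $I_1,I_2$, initially equal to $[0,1)$. In state $u$, each $I_j$ is cut into a left part labeled ``0'' and a right part labeled ``1'', with relative lengths $q_j(0|u)$ and $q_j(1|u)$. Node $j$ sends the label of the part that contains $\theta_j$, and both nodes replace $I_j$ by that part. If a node has no energy, its part ``1'' is empty, so the energy constraint always holds. After $n$ uses,
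\begin{equation}\label{eq:length}
|I_j|=\prod_{k=1}^nq_j(X_{j,k}|S_k).
\end{equation}

\subsubsection{Decoding}
The estimate of $M_j$ is the smallest message whose point lies in the final $I_j$. The true point lies in $I_j$, and the points are $1/K_j$ apart. Hence the estimate is correct whenever $|I_j|\le1/K_j$.

\subsubsection{Analysis}
Draw $d_1,d_2$ uniformly, independently of each other and of the messages. Then $(\theta_1,\theta_2)$ is uniform on the unit square. By induction on the number of uses, the points that produce a given transcript are exactly those of its rectangle $I_1\times I_2$. By \eqref{eq:length}, the probability of the transcript is therefore
\[
|I_1|\,|I_2|=\prod_{k=1}^n\phi_{x_{1,k},x_{2,k}|s_k}.
\]
This says that $(S_k,X_{1,k},X_{2,k})$ is the Markov chain in which the inputs are drawn according to \eqref{eq:phi}. On the triples with $\phi_{x_1,x_2|u}>0$ it is irreducible, because the state chain is, and its stationary distribution is $\pi_u\phi_{x_1,x_2|u}$. The ergodic theorem gives
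\[
-\frac1n\log|I_j|=\frac1n\sum_{k=1}^n-\log q_j(X_{j,k}|S_k)\;\longrightarrow\;\sum_u\pi_uH(p_{j|u})=\rho_j
\]
in probability. Since $\frac1n\log K_j\to R_j<\rho_j$, we have $\Pr[\,|I_j|>1/K_j\,]\to0$ for $j=1,2$. The error probability averaged over the offsets thus tends to zero, and for each $n$ some fixed pair of offsets does at least as well as the average. \hfill$\blacksquare$

\section{Proof of Propositions \ref{prop:outer} and \ref{prop:capacity}}\label{app:outer}

\subsubsection{A common bound}
Take codes that achieve $(R_1,R_2)$. Extend each to length $N=n+3\U$ by letting the nodes move the state, one unit at a time, to $0$, then to $\U$, then back to $S_1$, and afterwards stay silent. Every pair of adjacent states is now crossed equally often in the two directions, and at least once.

Given the past, each symbol constrains only the message of its sender. The message pairs that produce a given $T_k$ therefore form a product set, so $X_{1,k}$ and $X_{2,k}$ are independent given $T_k$. By Fano's inequality and the chain rule,
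\[
nR_1-o(n)\le I(M_1;T_{N+1}|M_2)=\sum_{k=1}^NH(X_{1,k}|T_k,M_2)\le\sum_{k=1}^NH(X_{1,k}|T_k),
\]
and likewise for $R_2$. Let $Q$ be uniform on $[1,N]$ and independent of the messages. Set $T=(Q,T_Q)$, $S=S_Q$ and $X_j=X_{j,Q}$. Then $S$ is a function of $T$, the inputs $X_1,X_2$ are independent given $T$, and
\begin{equation}\label{eq:common}
R_j\le H(X_j|T)+o(1),\qquad j=1,2.
\end{equation}
By the crossing property, the distribution $\bar\pi_u\bar\phi_{x_1,x_2|u}$ of $(S,X_1,X_2)$ satisfies \eqref{eq:balance} with both sides positive.

\subsubsection{Proposition \ref{prop:outer}}
We have $H(X_1|T)=H(X_1|X_2,T)\le H(X_1|X_2,S)$, and symmetrically for $X_2$. The first two bounds in \eqref{eq:outer} thus hold up to $o(1)$. They imply the third, since $H(X_2|X_1,S)\le H(X_2|S)$. The joint distributions that satisfy \eqref{eq:balance} and the energy constraints form a compact set, on which conditional entropies are continuous. Passing to a subsequence removes the $o(1)$ terms, and extends the conclusion to limits of achievable pairs.

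\subsubsection{Proposition \ref{prop:capacity}}
The convex hull is achievable by Proposition~\ref{prop:inner} and time sharing, since the state can be reset in $\U$ uses. For the converse, fix $\lambda_1,\lambda_2\ge0$ and put $g=\sup_p[\lambda_1\rho_1(p)+\lambda_2\rho_2(p)]$. The hull is closed, convex, and stable under lowering rates. By the separation theorem, it suffices to show that $\lambda_1R_1+\lambda_2R_2\le g$.

For a policy $p$, equation \eqref{eq:balance} makes $\pi_u$ proportional to
\[
w_u(\phi)=\prod_{v<u}\phi_{0,1|v}\prod_{v>u}\phi_{1,0|v}.
\]
The definition of $g$ therefore gives
\begin{equation}\label{eq:multi}
\sum_uw_u(\phi)\,\bigl[\lambda_1H(p_{1|u})+\lambda_2H(p_{2|u})-g\bigr]\le0.
\end{equation}
By continuity, this also holds when some of the free biases equal $0$ or $1$.

Let $P_j=\Pr[X_j=1|T]$. Independently for each $u$, draw $(p_{1|u},p_{2|u})$ from the conditional distribution of $(P_1,P_2)$ given $S=u$. Then $p_{1|0}=p_{2|\U}=0$. Moreover, $\phi_{x_1,x_2|u}$ has mean $\bar\phi_{x_1,x_2|u}$, because the inputs are independent given $T$. Each term of \eqref{eq:multi} is a product with one factor for each state, so taking expectations yields
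\[
\sum_uw_u(\bar\phi)\,\mathbb E\bigl[\lambda_1H(P_1)+\lambda_2H(P_2)-g\,\big|\,S=u\bigr]\le0.
\]
The weights $w_u(\bar\phi)$ are positive and proportional to $\bar\pi_u$, again by \eqref{eq:balance}. Since $\mathbb E[H(P_j)]=H(X_j|T)$, we obtain $\lambda_1H(X_1|T)+\lambda_2H(X_2|T)\le g$, and \eqref{eq:common} finishes the proof. This last step is a direct version, for birth--death chains, of the classical reduction to deterministic stationary policies in Markov decision processes \cite{Derman}. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:noisy}}\label{app:noisy}

For all $j$, $k$ and messages $m$, draw independent variables $V_{j,k}(m)$ uniform on $[0,1)$. Let $x_{j,k}(m)=1$ if $V_{j,k}(m)<p_{j|S_k}$, and $x_{j,k}(m)=0$ otherwise. Node $j$ sends $x_{j,k}(M_j)$. By symmetry we consider only $M_1$. We may assume $R_1<\sum_s\pi_sI_1(s)$, since there is nothing to decode if the sum is zero.

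Let $r(y|s)$ be the output distribution of $W_1$ with a $\mathrm{Bern}(p_{1|s})$ input. Node 2 knows the states, and chooses a message that maximizes
\[
L(m)=\prod_{k=1}^n\frac{W_1(Y_{2,k}\,|\,x_{1,k}(m))}{r(Y_{2,k}\,|\,S_k)}.
\]
Condition on the transmitted messages. For $m\ne M_1$, the variables $V_{1,k}(m)$ are independent of all states and outputs, so $\mathbb E[L(m)]=1$. By Markov's inequality and the union bound, the probability that some such $m$ has $L(m)\ge nK_1$ is at most $1/n$.

The tuples $(S_k,X_{1,k},X_{2,k},Y_{1,k},Y_{2,k})$ form a finite Markov chain, which almost surely enters its only accessible closed class. By the ergodic theorem, $\frac1n\log L(M_1)\to\sum_s\pi_sI_1(s)$ in probability. Hence $L(M_1)>nK_1$ with probability tending to one. The sum of the two error probabilities thus vanishes on average, and so also for some fixed choice of the $V_{j,k}(m)$. \hfill$\blacksquare$

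\section{Proof of the Bound in Remark \ref{rem:zero}}\label{app:zero}

Let $\U=2$ and $\gamma=(1+\sqrt5)/2$, so that $\gamma^2=\gamma+1$. By the rectangle property, exact decoding requires distinct message pairs to have distinct transcripts. We show by induction that a product set of message pairs separated in $n$ uses has size at most $\gamma^{2n}$ from state $0$ or $2$, and at most $\gamma^{2n+1}$ from state $1$. This is clear for $n=0$.

From state $0$ or $2$, the first use gives two product sets, of total size at most $\gamma^{2n-2}+\gamma^{2n-1}=\gamma^{2n}$. From state $1$ it gives four, whose sizes satisfy
\[
a_{00}a_{11}=a_{01}a_{10},\qquad a_{01},a_{10}\le\gamma^{2n-2},\qquad a_{00},a_{11}\le A:=\gamma^{2n-1}.
\]
Since $(A-a_{00})(A-a_{11})\ge0$, we get $a_{00}+a_{11}\le A+a_{01}a_{10}/A\le\gamma^{2n-1}+\gamma^{2n-3}$. The total is at most $\gamma^{2n-3}(\gamma+1)^2=\gamma^{2n+1}$. Hence $R_1+R_2\le2\log\gamma<1.39$. \hfill$\blacksquare$

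\begin{thebibliography}{99}

\bibitem{PS} P. Popovski and O. Simeone, ``Two-way communication with energy exchange,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2012, pp. 592--596; arXiv:1204.1924.

\bibitem{PFS} P. Popovski, A. M. Fouladgar and O. Simeone, ``Interactive joint transfer of energy and information,'' \emph{IEEE Trans. Commun.}, vol. 61, no. 5, pp. 2086--2097, 2013. Numbering refers to arXiv:1209.6367.

\bibitem{Bafghi} A. H. Abdollahi Bafghi, M. Mirmohseni and M. R. Aref, ``Joint transfer of energy and information in a two-hop relay channel,'' arXiv:1704.04149, 2017.

\bibitem{review} S. Ulukus, A. Yener, E. Erkip, O. Simeone, M. Zorzi, P. Grover and K. Huang, ``Energy harvesting wireless communications: A review of recent advances,'' arXiv:1501.06026, 2015.

\bibitem{Shannon57} C. E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Inf. Control}, vol. 1, no. 1, pp. 6--25, 1957.

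\bibitem{Schalkwijk} J. P. M. Schalkwijk, ``The binary multiplying channel---A coding scheme that operates beyond Shannon's inner bound region,'' \emph{IEEE Trans. Inf. Theory}, vol. 28, no. 1, pp. 107--110, 1982.

\bibitem{MLT} G. N. N. Martin, G. G. Langdon and S. J. P. Todd, ``Arithmetic codes for constrained channels,'' \emph{IBM J. Res. Develop.}, vol. 27, no. 2, pp. 94--106, 1983.

\bibitem{HH} T. S. Han and M. Hoshi, ``Interval algorithm for random number generation,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, no. 2, pp. 599--611, 1997.

\bibitem{LE} C. T. Li and A. El Gamal, ``An efficient feedback coding scheme with low error probability for discrete memoryless channels,'' arXiv:1311.0100, 2013.

\bibitem{SF} O. Shayevitz and M. Feder, ``A simple proof for the optimality of randomized posterior matching,'' arXiv:1507.08929, 2015.

\bibitem{Vilnis} L. Vilnis, Y. Zemlyanskiy, P. Murray, A. Passos and S. Sanghai, ``Arithmetic sampling: Parallel diverse decoding for large language models,'' in \emph{Proc. Int. Conf. Machine Learning}, 2023.

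\bibitem{KN} E. Kushilevitz and N. Nisan, \emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem{HW} A. P. Hekstra and F. M. J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, no. 1, pp. 44--53, 1989.

\bibitem{Norris} J. R. Norris, \emph{Markov Chains}. Cambridge University Press, 1997.

\bibitem{Derman} C. Derman, \emph{Finite State Markovian Decision Processes}. Academic Press, 1970.

\end{thebibliography}

\end{document}
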